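# Substitution in the monomial basis: the interval theorem for simplicial arrangements and for iterated compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Livernet proved that a partial composition of two monomial basis elements in the operad of permutations is the sum over an interval of the weak order. We prove the corresponding theorem for every simplicial hyperplane arrangement and every flat spanned by a face of the base chamber, with a closed formula for the top of the interval. This covers all finite Coxeter groups, and all full compositions of permutations. We show that the property characterizes simplicial arrangements. We also determine exactly which iterated compositions are sums over intervals. Finally, we prove that the suboperad of primitive elements is free, with explicit generators.

## 1. Previous results and what is new

Let $\mathcal A_n=\mathbb ZS_n$, with basis $F_\sigma$. These spaces form a non-symmetric operad with
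$$F_\sigma(F_{\tau_1},\dots,F_{\tau_n})=F_{\sigma[\tau_1,\dots,\tau_n]}.$$
The *inflation* $\sigma[\tau_1,\dots,\tau_n]$ replaces the $a$-th entry of $\sigma$ by a block with pattern $\tau_a$. Order $S_n$ by inclusion of the inversion sets $\{(p,q):p<q,\ \sigma(p)>\sigma(q)\}$. The monomial basis of Aguiar and Sottile [AS] is defined by $F_\sigma=\sum_{\rho\ge\sigma}M_\rho$.

The main theorem of Aguiar and Livernet [AL, Theorem 1.1] says that
$$M_\sigma\circ_iM_\tau=\sum_{B_i(\sigma,\tau)\le\rho\le T_i(\sigma,\tau)}M_\rho$$
for explicit permutations $B_i(\sigma,\tau)$ and $T_i(\sigma,\tau)$. They also compute $M_{12}(M_\sigma,M_\tau)$ and Dynkin's element in this basis. They deduce from the main theorem that the primitive elements of the Malvenuto–Reutenauer Hopf algebra form a suboperad, and remark that they have no simple description of its algebras.

Later, Combe and Giraudo [CG] proved an analogous interval formula for partial compositions in operads of words called cliffs. Giraudo and Vargas [GV] extended the operad to packed words, and Bashkirov [Ba] studied the compatibility of operads with lattice operations. Aguiar and Mahajan [AM] defined substitution of chambers for arbitrary real arrangements, which is the framework used here. To my knowledge, [AL] has remained the strongest interval theorem for substitution in the weak order.

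The new results are as follows.

* **Theorem A** proves the interval theorem for all simplicial arrangements. For permutations it covers every full composition $M_\sigma(M_{\tau_1},\dots,M_{\tau_n})$. The main theorem of [AL] is the case where all but one $\tau_a$ have size one.
* **Theorem B** shows that the hypotheses of Theorem A are necessary, even for nonnegativity of the coefficients.
* **Theorems C and D** expand every iterated composition and decide when it is a sum over an interval. The interval property does not follow by iterating [AL]: it already fails for $M_{12}\circ_2(M_{12}\circ_1M_{12})$.
* **Theorem E** shows that the primitive suboperad is free, which describes its algebras. The closest result I know is Loday's triple $(As,2as,Mag^\infty)$ [Lo, §4.2.6]. It concerns the smaller operad generated by two associative products.

We work over $\mathbb Z$. Except for Theorem B, which concerns signs, everything passes to any commutative ring by base change.

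## 2. Setting and statements

### 2.1 Arrangements

Let $\mathcal H$ be a finite set of linear hyperplanes in a finite-dimensional real vector space $V$. Faces are relatively open cones, and chambers are the open faces. The *walls* of a face are the spans of its facets. Two cones *agree on* $H$ if they lie in the same open half-space bounded by $H$.

For chambers $D,E$, let $\operatorname{Sep}(D,E)$ be the set of hyperplanes separating them. Put
$$R\le_DE\iff\operatorname{Sep}(D,R)\subseteq\operatorname{Sep}(D,E),\qquad [D,E]=\{R:R\le_DE\}.$$
Given a base chamber $C$, write $\operatorname{Inv}R=\operatorname{Sep}(C,R)$ and write $\le$ for $\le_C$. This is the *weak order*. If $D\le E$, then $[D,E]$ is the usual interval of this order. In the free abelian group with basis $F_D$, define the basis $M_D$ by $F_D=\sum_{R\ge D}M_R$.

A *flat* $X$ is an intersection of hyperplanes of $\mathcal H$. It has a localization and a restriction,
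$$\mathcal H_X=\{H:H\supseteq X\},\qquad \mathcal H^X=\{H\cap X:H\not\supseteq X\}.$$
The chambers of $\mathcal H^X$ are the faces with span $X$. We write $R_X$ for the chamber of $\mathcal H_X$ containing $R$.

Let $\sigma$ be a face with span $X$ and let $\tau$ be a chamber of $\mathcal H_X$. The *substitution* $\sigma\tau$ is the chamber containing $x+\varepsilon y$, for $x\in\sigma$, $y\in\tau$ and small $\varepsilon>0$. It agrees with $\tau$ on $\mathcal H_X$ and with $\sigma$ on all other hyperplanes. Set $F_\sigma\circ F_\tau=F_{\sigma\tau}$.

The arrangement is *simplicial* if the linear forms defining the walls of each chamber are linearly independent. We use three standard facts.

**(S1)** A chamber that agrees with a chamber $D$ on all walls of $D$ equals $D$.

**(S2)** Let $D$ be a chamber of a simplicial arrangement. The spans of its faces are exactly the intersections of sets of its walls. Let $G$ be a face of $D$ with span $Z$. The walls of $D_Z$ are the walls of $D$ containing $Z$, and $H\mapsto H\cap Z$ is a bijection from the other walls of $D$ to the walls of $G$. In particular, localizations and restrictions are simplicial.

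**(S3)** (Björner–Edelman–Ziegler [BEZ].) In a simplicial arrangement, $\le_D$ is a lattice order for every chamber $D$. We denote its meet by $\wedge_D$.

### 2.2 One substitution

**Theorem A.** *Let $\mathcal H$ be simplicial with base chamber $C$, and let $c$ be a face of $C$ with span $X$. Take $c$ and $C_X$ as base chambers of $\mathcal H^X$ and $\mathcal H_X$. For all chambers $\sigma$ of $\mathcal H^X$ and $\tau$ of $\mathcal H_X$,*
$$M_\sigma\circ M_\tau=\sum_{B\le R\le T}M_R,\qquad B=\sigma\tau,\qquad T=(-C)\wedge_BU.$$
*Here $U$ is the chamber with $\operatorname{Sep}(B,U)=\mathcal H\setminus(\mathcal H_X\cup\mathcal H_Z)$, where $Z$ is the intersection of those walls of $\sigma(-\tau)$ that do not contain $X$.*

*For the reflection arrangement of a finite Coxeter system $(W,S)$, write $B=bC$ and $K=\{s\in S: bsb^{-1}\text{ fixes }X\text{ pointwise}\}$. Then $T=tC$, where*
$$t=b\,\bigl(b^{-1}\vee w_Kw_{S\setminus K}\bigr)\,w_S .$$
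*Here $w_J$ is the longest element of $W_J$ and $\vee$ is the join in the right weak order.*

**Theorem B.** *Let $\mathcal H$ be any arrangement.*

1. *Choose a flat $X$ and arbitrary base chambers $C,c,d$ of $\mathcal H,\mathcal H^X,\mathcal H_X$. If all products $M_\sigma\circ M_\tau$ have nonnegative coefficients in the monomial basis, then $C=cd$. That is, $c$ is a face of $C$ and $d=C_X$.*
2. *If this nonnegativity holds for every chamber $C$ and every face $c$ of $C$, with $X=\operatorname{span}c$ and $d=C_X$, then $\mathcal H$ is simplicial.*

### 2.3 Iterated substitution

Let $\mathcal H$ be simplicial. Fix flats
$$\textstyle\bigcap_{H\in\mathcal H}H=X_0\subseteq X_1\subseteq\dots\subseteq X_k=V.$$
The layers $\mathcal L_j=\mathcal H_{X_{j-1}}\setminus\mathcal H_{X_j}$ partition $\mathcal H$. Each $\mathcal K_j=\{H\cap X_j:H\in\mathcal L_j\}$ is a simplicial arrangement in $X_j$.

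Given chambers $\sigma_j$ of $\mathcal K_j$, iterated substitution gives the chamber $\sigma_1\cdots\sigma_k$ that agrees with $\sigma_j$ on $\mathcal L_j$ for each $j$. Set $F_{\sigma_1}\circ\dots\circ F_{\sigma_k}=F_{\sigma_1\cdots\sigma_k}$. Choose base chambers $c_j$ of $\mathcal K_j$ and put $C=c_1\cdots c_k$. Each localization $\mathcal H_Z$ has base chamber $C_Z$.

An *ascent* of $\sigma_j$ is a wall $Y$ of $\sigma_j$ that does not separate it from $c_j$. Put
$$N_j(Y)=\{H\in\mathcal L_j:H\cap X_j=Y\}=\mathcal H_Y\setminus\mathcal H_{X_j}.$$
With $B=\sigma_1\cdots\sigma_k$, define
$$\Phi=\{R\ge B:\ N_j(Y)\not\subseteq\operatorname{Inv}R\ \text{ for all $j$ and all ascents $Y$ of $\sigma_j$}\}.\tag{1}$$
Let $\Phi_j$ be the set defined in the same way from $\mathcal H_{X_j}$ and $\sigma_{j+1},\dots,\sigma_k$. Thus $\Phi_0=\Phi$ and $\Phi_k=\{V\}$.

For an ascent $Y$ of $\sigma_j$, let $Q$ be the open half of $X_j$ that is bounded by $Y$ and does not contain $\sigma_j$. It is a face of $\mathcal H_Y$ with a single wall. Let $\tau$ be a chamber of $\mathcal H_{X_j}$. By (S2), the chamber $Q\tau$ of $\mathcal H_Y$ has exactly one wall in $N_j(Y)$. Call this wall $h_{j,Y}(\tau)$.

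A set of chambers is *convex* if it consists of all chambers in some intersection of half-spaces bounded by hyperplanes of $\mathcal H$.

**Theorem C.** *We have $M_{\sigma_1}\circ\dots\circ M_{\sigma_k}=\sum_{R\in\Phi}M_R$. Moreover, the following are equivalent.*

* (a) *$\Phi$ is an interval of the weak order.*
* (b) *$\Phi$ is convex.*
* (c) *For every $j$ and every ascent $Y$ of $\sigma_j$, the function $h_{j,Y}$ is constant on $\Phi_j$.*

### 2.4 Permutations

A *labelled tree* is either a leaf or an expression $t=\sigma(t_1,\dots,t_n)$, where $n\ge2$, $\sigma\in S_n$ and the $t_a$ are labelled trees. Let $M_t$ be the operadic unit if $t$ is a leaf, and $M_\sigma(M_{t_1},\dots,M_{t_n})$ otherwise. Every iterated composition of monomial basis elements has this form.

In keeping with §2.3, an *ascent* of $\sigma$ is a pair $a<b$ with $\sigma(b)=\sigma(a)+1$. We define two properties of trees recursively. A leaf has both. A tree $\sigma(t_1,\dots,t_n)$ is

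* *min-rigid* if $t_{\sigma^{-1}(1)}$ is min-rigid, and $t_b$ is a leaf for every other position $b$ of a right-to-left minimum of $\sigma$;
* *max-rigid* if $t_{\sigma^{-1}(n)}$ is max-rigid, and $t_b$ is a leaf for every other position $b$ of a left-to-right maximum of $\sigma$.

A planar tree is a *left comb* if at each internal vertex all children except possibly the first are leaves. *Right combs* are defined symmetrically.

**Theorem D.**

1. *$M_t$ is the sum of the $M_\rho$ over a weak order interval if and only if the following holds. At every internal vertex, with subtree $\sigma(t_1,\dots,t_n)$, and for every ascent $(a,b)$ of $\sigma$, the tree $t_a$ is min-rigid and the tree $t_b$ is max-rigid.*
2. *A tree shape gives an interval for every labelling if and only if, among the subtrees attached to its root, all but the last are left combs and all but the first are right combs.*

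Section 7 also gives both endpoints of the interval.

Write $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$. Let $\mathcal P\subseteq\mathcal A$ be spanned by the $M_\rho$ with $\rho$ $\ominus$-indecomposable, that is, without global descents. This is the space of primitive elements [AS, Corollary 6.3], and it is a suboperad [AL, Theorem 2.1].

Let $\delta_k\in S_k$ be the decreasing permutation. A permutation in $S_n$ is *simple* if it maps no interval of size $2,\dots,n-1$ onto an interval.

**Theorem E.** *The non-symmetric operad $\mathcal P$ is free on the elements $M_\gamma$, where $\gamma$ ranges over*
$$\mathcal G=\{1\oplus\delta_k:k\ge1\}\ \cup\ \{\pi[\delta_{k_1},\dots,\delta_{k_n}]:\ \pi\in S_n\text{ simple},\ n\ge4,\ k_a\ge1\}.$$

Thus a $\mathcal P$-algebra is a module with one multilinear operation for each $\gamma\in\mathcal G$, subject to no relations. There are $1,1,3,15,97$ generators in arities $2,3,4,5,6$.

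## 3. The expansion in Theorem C

**Lemma 1.** *Let $G$ be a face of a simplicial arrangement, with span $X$. Suppose that a chamber $R$ agrees with $G$ on every hyperplane $H$ for which $H\cap X$ is a wall of $G$. Then $R$ agrees with $G$ on every hyperplane not containing $X$.*

*Proof.* By (S2), each wall of the chamber $GR_X$ either contains $X$ or meets $X$ in a wall of $G$. In both cases $R$ agrees with $GR_X$ on it. By (S1), $R=GR_X$. ∎

Fix $j$, write $X=X_j$, and let $K$ be a set of ascents of $\sigma_j$. Let $Z$ be their intersection, with $Z=X$ if $K$ is empty. By (S2), $Z$ is spanned by a face of $\sigma_j$. Take $z$ in that face and $x\in\sigma_j$. Let $\sigma_j^K$ be the chamber of $\mathcal K_j$ containing $z-\varepsilon x$ for small $\varepsilon>0$. It is separated from $\sigma_j$ by exactly those hyperplanes of $\mathcal K_j$ that contain $Z$.

**Lemma 2.** *No hyperplane of $\mathcal H_Z\setminus\mathcal H_X$ separates $\sigma_j$ from $c_j$. For every chamber $R$ of $\mathcal H$,*
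$$\mathcal H_Z\setminus\mathcal H_X\subseteq\operatorname{Inv}R\iff N_j(Y)\subseteq\operatorname{Inv}R\ \text{ for all }Y\in K.$$

*Proof.* Let $G$ be the face of $\mathcal H_Z$ containing $\sigma_j$. It is a chamber of the localization of $\mathcal K_j$ at $Z$, and by (S2) its set of walls is $K$. These walls are ascents, so $c_j\subseteq G$. This proves the first assertion. It also shows that $C$ agrees with $G$ on $\mathcal H_Z\setminus\mathcal H_X$.

The implication $\Rightarrow$ is clear. The right-hand condition says that $R_Z$ agrees with $-G$ on every hyperplane that meets $X$ in a wall of $-G$. Lemma 1, applied in $\mathcal H_Z$, then gives the left-hand condition. ∎

Define
$$M'_{\sigma_j}=\sum_K(-1)^{|K|}F_{\sigma_j^K},$$
where $K$ ranges over the sets of ascents of $\sigma_j$. Choose such a set $K_j$ for each $j$, with intersection $Z_j$. The first assertion of Lemma 2 gives
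$$\operatorname{Inv}(\sigma_1^{K_1}\cdots\sigma_k^{K_k})=\operatorname{Inv}B\ \sqcup\ \bigsqcup_j(\mathcal H_{Z_j}\setminus\mathcal H_{X_j}).$$
By the second assertion, the coefficient of $M_R$ in $F_{\sigma_1^{K_1}\cdots\sigma_k^{K_k}}$ is
$$\mathbf 1[B\le R]\ \prod_j\prod_{Y\in K_j}\mathbf 1[N_j(Y)\subseteq\operatorname{Inv}R].$$
Summing with signs, the coefficient of $M_R$ in $M'_{\sigma_1}\circ\dots\circ M'_{\sigma_k}$ is
$$\mathbf 1[B\le R]\ \prod_j\ \prod_{Y\text{ ascent of }\sigma_j}\bigl(1-\mathbf 1[N_j(Y)\subseteq\operatorname{Inv}R]\bigr)=\mathbf 1[R\in\Phi].\tag{2}$$

When $k=1$, a chamber in $\Phi$ agrees with $\sigma_1$ on all walls of $\sigma_1$, so $\Phi=\{\sigma_1\}$. Hence (2) shows that $M'_\sigma=M_\sigma$ in every simplicial arrangement. (This recovers the known Möbius function of the weak order [Ed].) Applying this identity in each $\mathcal K_j$ turns (2) into the expansion in Theorem C. ∎

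The expansion also extends the filtration theorem [AL, Theorem 2.1] to simplicial arrangements. Work modulo the intersection of all hyperplanes. Let $\operatorname{gd}(R)$ be the number of extreme rays $\mathbb R_{>0}v$ of the base chamber such that $-v$ lies in the closure of $R$. For permutations, this is the number of global descents.

**Corollary 3.** *If $R\in\Phi$, then $\operatorname{gd}(R)\le\sum_j\operatorname{gd}(\sigma_j)$.*

*Proof.* Each $X_j$ is spanned by a face of $C$. The rays of $C$ in $X_j\setminus X_{j-1}$ correspond bijectively to the rays of $c_j$ modulo $X_{j-1}$. Let $v$ generate such a ray, with $-v\in\overline R$.

Every hyperplane not containing $v$ lies in $\operatorname{Inv}R$. So by (1), every ascent of $\sigma_j$ contains $v$. Every other wall of $\sigma_j$ separates it from $c_j$, and $v\in\overline{c_j}$. Hence $-v\in\overline{\sigma_j}$. ∎

## 4. The interval criterion in Theorem C

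**Lemma 4.** *Let $G$ be a face of a chamber $B$, with span $Y$, and let $E$ be a chamber of $\mathcal H_Y$. Then*
$$\{R:R_Y\in[B_Y,E]\}=[B,(-G)E].$$

*Proof.* We have $\operatorname{Sep}(B,(-G)E)=\operatorname{Sep}(B_Y,E)\cup(\mathcal H\setminus\mathcal H_Y)$. ∎

Fix an ascent $Y$ of $\sigma_j$, and abbreviate $X=X_j$, $N=N_j(Y)$ and $h=h_{j,Y}$. Then $\mathcal H_Y=\mathcal H_X\sqcup N$, and $N\cap\operatorname{Inv}B=\emptyset$.

For a chamber $\tau$ of $\mathcal H_X$, let $E_\tau=Q\tau$, with $Q$ as in §2.3. Let $E'_\tau$ be the chamber of $\mathcal H_Y$ adjacent to $E_\tau$ across $h(\tau)$. Then
$$\operatorname{Inv}E_\tau=\operatorname{Inv}\tau\sqcup N,\qquad \operatorname{Inv}E'_\tau=\operatorname{Inv}\tau\sqcup\bigl(N\setminus\{h(\tau)\}\bigr).\tag{3}$$
For every chamber $R$ of $\mathcal H$,
$$N\subseteq\operatorname{Inv}R\iff h(R_X)\in\operatorname{Inv}R.\tag{4}$$
The implication $\Rightarrow$ is clear. If $h(R_X)\in\operatorname{Inv}R$, then $R_Y$ agrees with $E_{R_X}$ on all walls of the latter. So the two are equal, and (3) gives $\Leftarrow$.

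**(a) ⇒ (b).** The interval $[D,E]$ consists of the chambers that agree with $D$ on all hyperplanes outside $\operatorname{Sep}(D,E)$. It is therefore convex.

**(b) ⇒ (c).** Keep the notation above, and let $G$ be the facet of $\sigma_j$ with span $Y$. For a chamber $E$ of $\mathcal H_Y$, put
$$\widehat E=\sigma_1\cdots\sigma_{j-1}GE,$$
the substitution along $X_0\subseteq\dots\subseteq X_{j-1}\subseteq Y\subseteq V$. This chamber agrees with $E$ on $\mathcal H_Y$ and with $B$ on all other hyperplanes.

Let $Y'$ be an ascent of $\sigma_i$, with $i\le j$ and $(i,Y')\ne(j,Y)$. The nonempty set $N_i(Y')$ is disjoint from both $\mathcal H_Y$ and $\operatorname{Inv}B$. So $\widehat E$ satisfies the condition for $(i,Y')$ in (1). Also $\operatorname{Inv}B\cap\mathcal H_Y\subseteq\mathcal H_X$. It follows that
$$\widehat E\in\Phi\iff E_X\in\Phi_j\ \text{ and }\ N\not\subseteq\operatorname{Inv}E.$$

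Let $\tau\in\Phi_j$. By (3), $\widehat{E'_\tau}\in\Phi$ and $\widehat{E_\tau}\notin\Phi$. These two chambers are separated only by $h(\tau)$. Since $\Phi$ is convex, one of its defining half-spaces must be bounded by $h(\tau)$. Hence $h(\tau)\notin\operatorname{Inv}R$ for every $R\in\Phi$.

Now take $R=\widehat{E'_{\tau'}}$ for any $\tau'\in\Phi_j$. The only member of $N$ outside $\operatorname{Inv}R$ is $h(\tau')$. Thus $h(\tau)=h(\tau')$.

**(c) ⇒ (a).** We use induction on $k$. For $k=1$ we saw that $\Phi=\{\sigma_1\}$.

Let $k\ge2$ and $X=X_1$. Condition (c) passes to $\sigma_2,\dots,\sigma_k$. Hence $\Phi_1=[B_X,\theta]$ for some $\theta\ge B_X$.

Let $Y$ be an ascent of $\sigma_1$, and write $E^Y$ for the corresponding chamber $E'_\theta$ of $\mathcal H_Y$. By (3),
$$\operatorname{Sep}(B_Y,E^Y)=\operatorname{Sep}(B_X,\theta)\sqcup\bigl(N_1(Y)\setminus\{h_{1,Y}(\theta)\}\bigr).$$
So $R_Y\in[B_Y,E^Y]$ if and only if $R_X\in\Phi_1$ and $h_{1,Y}(\theta)\notin\operatorname{Inv}R$. By (c) and (4), this is equivalent to $R_X\in\Phi_1$ and $N_1(Y)\not\subseteq\operatorname{Inv}R$. Therefore
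$$\Phi=[B,-C]\ \cap\ \{R:R_X\in[B_X,\theta]\}\ \cap\bigcap_{Y\text{ ascent of }\sigma_1}\{R:R_Y\in[B_Y,E^Y]\}.$$

The flats $X$ and $Y$ are spanned by faces of $B$, namely $\sigma_1$ and its facets. By Lemma 4, every set in this intersection is a principal order ideal for $\le_B$. By (S3), the intersection is $[B,T]$ for some $T$. Since $T\in[B,-C]$, we have $B\le T$. So $\Phi$ is an interval of the original weak order. ∎

## 5. Proof of Theorem A

Apply Theorem C with $k=2$ and $X_1=X$. Both $\Phi_1=\{\tau\}$ and $\Phi_2$ are singletons. So (c) holds and $\Phi$ is an interval. It remains to find its top.

Let $B^*=\sigma(-\tau)$, so that $\operatorname{Sep}(B,B^*)=\mathcal H_X$. By (S2), for each wall $Y$ of $\sigma$ there is a unique wall $H^Y$ of $B^*$ with $H^Y\cap X=Y$. By definition $Z=\bigcap_YH^Y$.

The flats $X$ and $Z$ are the intersections of two complementary sets of walls of $B^*$. By linear independence, no hyperplane contains both. In particular $B_Z=B^*_Z$, and the walls of this chamber are the $H^Y$.

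If $Y$ is an ascent, then $Q\tau=-(B^*_Y)$, so $h_{1,Y}(\tau)=H^Y$. If $Y$ is not an ascent, then $H^Y\in\operatorname{Inv}B$, so every $R\ge B$ agrees with $B$ on $H^Y$. By (1) and (4), a chamber $R$ therefore lies in $\Phi$ if and only if $R\ge B$, $R_X=\tau$, and $R$ agrees with $B$ on every $H^Y$. By (S1), this says
$$\Phi=\{R\ge B:\ R_X=B_X,\ R_Z=B_Z\}.$$

Let $G$ be the face of $B^*$ with span $Z$, and put $U=(-G)B^*_Z$. Then $\operatorname{Sep}(B^*,U)=\mathcal H\setminus\mathcal H_Z$, and so
$$\operatorname{Sep}(B,U)=\mathcal H\setminus(\mathcal H_X\cup\mathcal H_Z).$$
Hence $\Phi=[B,-C]\cap[B,U]=[B,(-C)\wedge_BU]$.

In the Coxeter case, $B^*=bw_KC$. The chamber $-U$ is separated from $B^*$ exactly by $\mathcal H_Z$, so it equals $bw_Kw_{S\setminus K}C$. Also $-wC=ww_SC$ for every $w\in W$. Translating by $b^{-1}$ gives
$$t=b\,\bigl(b^{-1}w_S\wedge w_Kw_{S\setminus K}w_S\bigr).$$
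Right multiplication by $w_S$ reverses the weak order, which gives the stated formula. ∎

Seen from $B^*$, the set $[B,U]$ is a descent class. That descent classes of finite Coxeter groups are intervals is classical [BW].

## 6. Proof of Theorem B

**Part 1.** The element $F_{cd}-F_{-(cd)}$ is the sum of the products $M_\sigma\circ M_\tau$ over all $(\sigma,\tau)\ne(-c,-d)$. It therefore has nonnegative coefficients. The coefficient of $M_{-(cd)}$ then forces $cd\le-(cd)$. These two chambers have complementary inversion sets, so $\operatorname{Inv}(cd)=\emptyset$.

**Part 2.** Fix $C$ and a face $c$ of $C$, and let $X$ and $d$ be as in the statement. We have
$$\sum_{\sigma,\tau}M_\sigma\circ M_\tau=F_C=\sum_RM_R.$$
By nonnegativity, each $M_R$ occurs in exactly one product $M_{\sigma_R}\circ M_{\tau_R}$, with coefficient one. Expanding $F_{\sigma\tau}=F_\sigma\circ F_\tau$ gives a Galois connection of the kind used in [AS, AL]:
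$$\sigma\tau\le R\iff\sigma\le\sigma_R\ \text{ and }\ \tau\le\tau_R.\tag{5}$$

We claim that if $H$ is a wall of $C$ not containing $X$, then $H\cap X$ is a wall of $c$. Suppose not. Let $R$ be the neighbour of $-C$ across $H$, so that $\operatorname{Inv}R=\mathcal H\setminus\{H\}$.

Let $c'$ be the neighbour of $c$ in $\mathcal H^X$ across any wall $Y$. Then $\operatorname{Inv}(c'd)=\{H':H'\cap X=Y\}$, which omits $H$. So $c'd\le R$, and (5) gives $c'\le\sigma_R$. Thus every wall of $c$ separates $c$ from $\sigma_R$, and (S1) gives $\sigma_R=-c$. By (5) again, $(-c)d\le R$. This puts $H$ in $\operatorname{Inv}R$, a contradiction. The claim follows.

By the claim and induction, every intersection of walls of $C$ is spanned by a face of $C$. Let $\alpha_i$ be linear forms defining the walls, chosen positive on $C$. Suppose they are dependent, and take a dependence with minimal support:
$$\sum_{i\in I}a_i\alpha_i=\sum_{l\in L}a_l\alpha_l .$$
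Here $I$ and $L$ are disjoint and all coefficients are positive. Both sets are nonempty, by positivity on $C$. Since the walls are distinct, $|I|+|L|\ge3$, so we may assume $|L|\ge2$.

Consider the face of $C$ that spans $\bigcap_{i\in I}\ker\alpha_i$. On this face the right side vanishes and each $\alpha_l$ is nonnegative. So each $\alpha_l$ with $l\in L$ vanishes on the face, and hence lies in the span of the $\alpha_i$ with $i\in I$. This contradicts minimality. ∎

## 7. Proof of Theorem D

Let $t$ have $N$ leaves, numbered from left to right. Take the arrangement of hyperplanes $x_p=x_q$ in $\mathbb R^N$. Identify $\rho\in S_N$ with the chamber containing $(\rho(1),\dots,\rho(N))$, and take the identity as base chamber.

Let $X_j$ consist of the points that are constant on the leaves descending from $v$, for each vertex $v$ of depth $j$. The layer $\mathcal L_j$ consists of the pairs of leaves whose nearest common ancestor has depth $j-1$. The chamber poset of $\mathcal K_j$ is the product of the weak orders attached to the internal vertices of depth $j-1$. Its monomial basis is the tensor product of their monomial bases. Substitution along this flag is iterated inflation.

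Theorem C therefore gives $M_t=\sum_{\rho\in\Phi(t)}M_\rho$. The least element $B(t)$ of $\Phi(t)$ is the iterated inflation of the labels. Let $t=\sigma(t_1,\dots,t_n)$, and let $I_a$ be the set of leaves of $t_a$. By (1), $\rho\in\Phi(t)$ if and only if:

* **(P1)** the pattern of $\rho$ on $I_a$ lies in $\Phi(t_a)$ for every $a$;
* **(P2)** $\min\rho(I_a)>\max\rho(I_b)$ for every inversion $(a,b)$ of $\sigma$;
* **(P3)** $\min\rho(I_a)<\max\rho(I_b)$ for every ascent $(a,b)$ of $\sigma$.

**Lemma 5.** *The position of the smallest entry is constant on $\Phi(t)$ if and only if $t$ is min-rigid. The position of the largest entry is constant on $\Phi(t)$ if and only if $t$ is max-rigid.*

*Proof.* Reversing positions and complementing values exchanges the two statements, so we prove the first. We use induction, the case of a leaf being trivial. Put $a=\sigma^{-1}(1)$.

Suppose $t$ is min-rigid. Let $\rho\in\Phi(t)$ take the value $1$ in $I_b$. By (P2), $b$ is the position of a right-to-left minimum of $\sigma$. If $b\neq a$, then $b'=\sigma^{-1}(\sigma(b)-1)$ is less than $b$, so $(b',b)$ is an ascent. But $I_b$ is a singleton, so (P3) gives $\min\rho(I_{b'})<1$, which is impossible. Hence $b=a$. By (P1) and induction, the position of $1$ is determined.

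Conversely, suppose this position is constant. Every inflation $\sigma[\rho_1,\dots,\rho_n]$ with $\rho_c\in\Phi(t_c)$ lies in $\Phi(t)$ and takes the value $1$ in $I_a$. So $t_a$ is min-rigid by induction.

Let $b\ne a$ be the position of a right-to-left minimum, and suppose $|I_b|\ge2$. In $B(t)$, lower the smallest entry of block $I_b$ below all other entries. This preserves the pattern and the maximum of every block, so (P1) and (P3) still hold. Condition (P2) still holds because $\sigma$ has no inversion $(b,c)$. After standardizing, we obtain an element of $\Phi(t)$ with the value $1$ in $I_b$. This is a contradiction. ∎

**Part 1.** Consider an ascent $(a,b)$ at a vertex of depth $j-1$, with corresponding wall $Y$. The chamber $Q\tau$ places all of $I_a$ above all of $I_b$. So $h_{j,Y}(\tau)$ is the hyperplane $x_p=x_q$, where $p$ is the position of the minimum of $\tau$ on $I_a$ and $q$ is the position of its maximum on $I_b$.

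The set $\Phi_j$ is the product of the nonempty sets $\Phi(t')$, over the subtrees $t'$ rooted at depth $j$. By Lemma 5, $h_{j,Y}$ is constant on $\Phi_j$ exactly when $t_a$ is min-rigid and $t_b$ is max-rigid. Now apply Theorem C.

**Part 2.** Every right-to-left minimum other than the value $1$ has position greater than $1$. By induction, a left comb is therefore min-rigid for every labelling. Conversely, a tree labelled by identity permutations is min-rigid only if it is a left comb. The symmetric statements hold for right combs.

Necessity now follows from Part 1, applied at the root with identity labels.

For sufficiency, the criterion of Part 1 holds at the root, because an ascent $(a,b)$ has $a<n$ and $b>1$. Every other internal vertex lies in a left comb or a right comb. In a left comb, $t_a$ is a left comb and $t_b$ is a leaf whenever $a<b$, so the criterion holds. The case of a right comb is symmetric. ∎

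**The top of the interval.** Suppose the criterion holds. At each vertex, (P3) then becomes $\rho(p)<\rho(q)$. Here $p$ is the position of the minimum of $B(t)$ on $I_a$, and $q$ is the position of its maximum on $I_b$. Together with (P2), these inequalities generate a partial order $\prec$ on the positions, and $\Phi(t)$ is its set of linear extensions.

If $p<q$ are incomparable under $\prec$, then some linear extension inverts them, so the top element does too. Hence the top is obtained as follows: *assign the values $1,2,\dots,N$ in turn, each to the rightmost unfilled position all of whose $\prec$-predecessors are filled.*

**Examples.**

1. For $M_{123}\circ_2M_{21}$ the inequalities are $\rho(1)<\rho(2)>\rho(3)<\rho(4)$. The rule gives the interval $[1324,3412]$, as in [AL].
2. For $M_{12\cdots n}(M_{21},\dots,M_{21})$ the order $\prec$ is a zigzag on $2n$ points. The size of the interval is the Euler number $E_{2n}$.
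3. A binary left comb labelled by $12$ gives $\{\rho:\rho(1)=1\}$. This is the formula of [AL] for Dynkin's element.
4. The support of $M_{12}\circ_2(M_{12}\circ_1M_{12})$ is $\{1234,1243,2134,2143,3124,3142\}$. It has two maximal elements, $3124$ and $3142$.

## 8. Proof of Theorem E

We use the substitution decomposition of Albert and Atkinson [AA]. Every permutation of size at least two is of exactly one of three kinds:

* $\oplus$-decomposable;
* $\ominus$-decomposable;
* an inflation $\pi[\alpha_1,\dots,\alpha_n]$ with $\pi$ simple and $n\ge4$.

In the last case $\pi$ and the $\alpha_a$ are unique. In particular, $M_\gamma\in\mathcal P$ for all $\gamma\in\mathcal G$.

### Generation

Consider the associative product $x\cdot y=F_{21}(x,y)$. Since $F_{21}=M_{21}$, conditions (P1)–(P3) give $M_\alpha\cdot M_\beta=M_{\alpha\ominus\beta}$. Unique factorization into $\ominus$-components shows that $\mathcal A=\bigoplus_{r\ge1}\mathcal P^{\cdot r}$.

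Let $\mathcal P'\subseteq\mathcal P$ be the unital suboperad generated by the $M_\gamma$ with $\gamma\in\mathcal G$. Put $\mathcal R=\sum_{r\ge1}(\mathcal P')^{\cdot r}$. Then $\mathcal R\cap\mathcal P=\mathcal P'$. Moreover, $\mathcal R$ is closed under the product, and $\mathcal R\circ_i\mathcal P'\subseteq\mathcal R$.

We prove $\mathcal R_N=\mathcal A_N$ by induction on $N$. This will give $\mathcal P'=\mathcal P$. The case $N=1$ is clear. Let $N\ge2$. By the induction hypothesis, $\mathcal R_N$ contains every element of arity $N$ of either of the forms
$$x\cdot y,\qquad x\circ_ip\qquad(x,y\in\mathcal A,\quad p\in\mathcal P_m,\quad 2\le m<N).\tag{6}$$

*Step 1: $M_\rho$ and $F_\rho$ lie in $\mathcal R$ for every $\oplus$-indecomposable $\rho\in S_N$.*

A permutation is $\oplus$-indecomposable exactly when, for each $1\le a<N$, it has an inversion $(p,q)$ with $p\le a<q$. So these permutations form an upper set of the weak order. It therefore suffices to treat $M_\rho$, and we do so by downward induction in this set.

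If $\rho$ is $\ominus$-decomposable, use (6). Otherwise $\rho=\pi[\alpha_1,\dots,\alpha_n]$ with $\pi$ simple and $n\ge4$. If all the $\alpha_a$ are decreasing, then $\rho\in\mathcal G$.

If not, some $\alpha_a$ has a $\ominus$-component $\eta$ of size $m$, with $2\le m<N$. Then $F_\rho=F_{\rho'}\circ_iF_\eta$ for some $\rho'$ and $i$. By Theorem A, $M_{\rho'}\circ_iM_\eta$ equals $M_\rho$ plus terms indexed by larger permutations. The composition lies in $\mathcal R$ by (6), and the larger terms lie in $\mathcal R$ by the downward induction. So $M_\rho\in\mathcal R$.

*Step 2: $F_{1\oplus\delta_{N-1}}\in\mathcal R$.*

A permutation strictly above $1\oplus\delta_{N-1}$ has all inversions $(p,p+1)$ with $p\ge2$, and it has some inversion $(1,q)$. So it is $\oplus$-indecomposable. The claim follows from Step 1, because $M_{1\oplus\delta_{N-1}}$ is a generator.

*Step 3: the elements $F_{\alpha\oplus\beta}$ of arity $N$ are all congruent modulo $\mathcal R$.*

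Let $\alpha\in S_a$ and $\beta\in S_b$. Then
$$F_{\alpha\oplus\beta}=\sum_{\alpha'\ge\alpha,\ \beta'\ge\beta}F_{12}(M_{\alpha'},M_{\beta'}).$$
Suppose $\alpha'\ne\delta_a$. Then $\alpha'$ has a $\ominus$-component $\eta$ of size at least two. The element $M_{\alpha'}$ is the product of the monomial elements of its components, so $M_{\alpha'}=x\circ_iM_\eta$ for some $x$ and $i$. The corresponding term lies in $\mathcal R$ by (6). The same holds if $\beta'\ne\delta_b$.

Hence $F_{\alpha\oplus\beta}\equiv F_{12}(M_{\delta_a},M_{\delta_b})$, which depends only on $a$ and $b$. Taking $\alpha$ and $\beta$ to be identities shows that this class is that of $F_{12\cdots N}$, for all $a$ and $b$.

Steps 1–3 together give $\mathcal R_N=\mathcal A_N$.

### Freeness

Let $f(x)=\sum_{n\ge1}n!\,x^n$. Let $p(x)$ count the $\ominus$-indecomposable permutations, so that $f=p/(1-p)$. By symmetry, the $\oplus$-decomposable permutations are counted by $f-p=p^2/(1-p)$.

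Let $s(x)=2x^4+6x^5+46x^6+\cdots$ count the simple permutations of size at least four. The substitution decomposition gives
$$p=x+\frac{p^2}{1-p}+s(f)=x+g(p),\qquad\text{where}\quad g(y)=\frac{y^2}{1-y}+s\Bigl(\frac y{1-y}\Bigr).$$
The series $g(y)=y^2+y^3+3y^4+15y^5+97y^6+\cdots$ counts $\mathcal G$ by size.

The free non-symmetric operad on $\mathcal G$ has a basis of planar trees labelled by $\mathcal G$. Its generating series is the unique solution without constant term of $u=x+g(u)$. Hence $u=p$.

In each arity, the map from this free operad to $\mathcal P$ is thus a surjection between free abelian groups of the same finite rank. It is therefore an isomorphism. ∎
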